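# Explosion of General Branching Processes: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Crump–Mode–Jagers branching process can produce infinitely many individuals in finite time. A necessary and sufficient condition, involving the law of a single family only, is given for every reproduction point process. It becomes an integral test when the number of early children has a finite moment of some positive order. This covers the critical case of one immediate child on average, without a Poisson assumption. For Bellman–Harris processes the condition is the convergence of an explicit series of Malthusian growth times, with no assumption on either the offspring law or the lifetime law. Explosion may depend on a critical constant, and may then be destroyed by thinning.

## 1 Introduction

Let $\xi=\sum_i\delta_{W_i}$ be a point process on $[0,\infty)$. The Crump–Mode–Jagers process with reproduction law $\xi$ starts from one individual born at time $0$. Each individual has children at the ages given by its own independent copy of $\xi$. Put
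$$\tau:=\inf\{t\ge0:\ \text{infinitely many individuals are born in }[0,t]\}.$$
The process is *explosive* if $P(\tau<\infty)>0$, and *conservative* otherwise. The explosion problem is to decide between the two from the law of $\xi$.

The classical instance is the Bellman–Harris process, $\xi=Z\delta_W$. Here the number of children $Z$ is independent of the lifetime $W$, which has distribution function $G$. Write
$$h(x):=1-E(1-x)^Z,\qquad G^{-1}(x):=\inf\{t\ge 0:G(t)\ge x\}.$$
For exponential lifetimes and $EZ>1$, explosion occurs if and only if $\int_0 dx/(h(x)-x)<\infty$; see Harris [7]. General lifetimes were studied by Sevast'yanov [11], Grey [6] and Vatutin [12]. The condition
$$\int_0 G^{-1}\Big(\frac{x}{h(x)}\Big)\frac{dx}{x}<\infty \tag{1.1}$$
comes from this line of work. It characterises explosion under regularity assumptions on $G$, such as power law behaviour at $0$.

Amini, Devroye, Griffiths and Olver [2] allowed any $G$, but required $Z$ to be *plump*, that is, $P(Z>k)\ge k^{-1+\varepsilon}$ for large $k$. They proved that explosion is then equivalent to the summability of the shortest lifetimes in the successive generations. They also showed that this equivalence can fail for lighter tails. Komjáthy [9] developed comparison methods for more general $\xi$.

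The other delicate situation is $E\xi\{0\}=1$. For independent displacements it goes back to Bramson [4] and Dekking and Host [5]; see also [2]. Alsmeyer, Kolesko, Meiners and Stonner [1] obtained an integral test in this situation when $\xi$ is Poisson. As far as we know, no criterion has been available for all pairs $(Z,G)$, or for all $\xi$. We give both.

The method resembles the treatment of small time boundary crossing by Bertoin, Doney and Maller [3, Theorem 3.1 and Section 5.1]. There a Lévy process crosses a boundary either through single large jumps or through an accumulation of small ones. The second mechanism is analysed one geometric scale at a time. An exponential bound, with a parameter obtained by inverting a Laplace exponent or a truncated mean, is matched by a truncation argument, and the scales are then summed.

We apply a similar scheme to the quantiles of $\tau$ at the levels $\exp(-2^j)$. Either a level is reached in one generation from a lower level, or it is reached by exponential growth at the Malthusian rate of a truncated family. This alternative is Proposition 4.2.

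Other ingredients are classical. The fixed point equation for the law of $\tau$, and the use of subsolutions, occur in [6, 9, 11, 12]. Exponential bounds for first birth times occur in Kingman [8], and norming by inverse iterates of the generating function in Seneta [10]. The proofs below are self-contained.

Some cases can be set aside. If $\xi[0,t]=\infty$ with positive probability, the first generation already explodes. *We therefore assume throughout that $\xi[0,t]<\infty$ a.s. for every $t$.* If $E\xi\{0\}>1$, or if $\xi\{0\}\ge1$ a.s., then $P(\tau=0)>0$. If $E\xi[0,t]<1$ for some $t>0$, the process is conservative. Indeed, an infinite line of descent of finite duration eventually uses only ages in $[0,t]$, and these generate a subcritical tree. What remains is the case $E\xi\{0\}=1$, and the case where $E\xi[0,t]=\infty$ for all $t>0$.

Section 2 contains the results for general $\xi$, and Section 3 those for Bellman–Harris processes. They are proved in Sections 4 and 5 respectively. For a measurable $g:[0,\infty)\to[0,1]$ of bounded support, put
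$$H(g):=1-E\prod_i\big(1-g(W_i)\big). \tag{1.2}$$
If each child is retained independently with probability $g(W_i)$, then $H(g)$ is the probability that at least one is retained. We also write
$$\varphi(t):=P(\tau\le t),\qquad Q(x):=\inf\{t:\varphi(t)\ge x\},\qquad x_j:=\exp(-2^j).$$
We use the conventions $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$. The notation $\int_0<\infty$ means convergence on some interval $(0,\varepsilon)$.

## 2 General Case

For $0<x'<x<1$ define
$$D(x',x):=\inf\Big\{T>0:\ E\prod_{W_i\le T}\Big(1-x\,(x'/x)^{W_i/T}\Big)\le 1-x\Big\}, \tag{2.1}$$
and put $D(x',x):=0$ if $x'\ge x$. The retention probability in (2.1) decreases geometrically, from $x$ at age $0$ to $x'$ at age $T$. We ask how large $T$ must be for some child to be retained with probability at least $x$. Let
$$L(n):=\inf\Big\{\sum_{k\ge0}D(x_{n_{k+1}},x_{n_k}):\ n=n_0<n_1<n_2<\cdots\Big\}.$$
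Thus $L(n)$ is the length of a shortest path from $n$ to infinity, in a deterministic graph on the integers.

**Theorem 2.1.** *For every $\xi$, the following are equivalent.*

*(i) The process is explosive.*

*(ii) There is a sequence $z_k\in(0,1)$ with $z_k\to0$ and*
$$\sum_{k\ge0}D(z_{k+1},z_k)<\infty. \tag{2.2}$$

*(iii) $L(n)<\infty$ for some $n$.*

*When these hold, we have for all large $n$*
$$\tfrac12\,Q(x_n)\ \le\ L(n)\ \le\ 40\,Q(x_{n-3})+16\,e^{-1/x_{n-3}}. \tag{2.3}$$

So $L$ also estimates the lower quantiles of the explosion time. Under a very weak moment condition no minimisation over paths is needed. Define the *truncated Malthusian parameter*
$$A(x):=\sup\Big\{a\ge0:\ E\prod_{W_i\le1}\big(1-xe^{-aW_i}\big)\le1-x\Big\},\qquad 0<x<1,$$
with $\sup\emptyset=0$.

**Theorem 2.2.** *(i) If the process is explosive, then*
$$\int_0\frac{dx}{xA(x)}<\infty. \tag{2.4}$$
*(ii) Conversely, if $E(\xi[0,1]^q)<\infty$ for some $q>0$, then (2.4) implies that the process is explosive.*

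**Remark 1.** (i) Explosion does not depend on the unit of time. So $[0,1]$ may be replaced by any interval $[0,t]$, in both the definition of $A$ and the moment condition. In particular, Theorem 2.2 decides every process whose intensity measure is finite near $0$.

(ii) The moment condition cannot be dropped. Take $\xi=Z\delta_1$, with $P(Z>k)=1/\log k$ for large $k$. Generation $n$ is born at time $n$, so the process is conservative. But $h(xe^{-a})\ge c/(a+\log(1/x))$ for small $x$. Hence $A(x)\ge c'/x$, and (2.4) holds.

In the critical case, a little more than a first moment makes the test depend on the intensity alone. Put $\mu(t):=E\xi(0,t]$ and $\mu^{-1}(x):=\inf\{t:\mu(t)\ge x\}$.

**Corollary 2.1.** *Suppose that $E\xi\{0\}=1$, that $P(\xi\{0\}=1)<1$, and that $E(\xi[0,1]^{1+\eta})<\infty$ for some $\eta>0$. Then the process is explosive if and only if*
$$\int_0\frac{\mu^{-1}(x)}{x\log(1/x)}\,dx<\infty. \tag{2.5}$$

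The Poisson case is the one treated in [1]. Here the birth times within a family may depend on one another in any way. Table 1 collects the conditions.

**Table 1**

| Assumption on $\xi$ | Explosive if and only if |
|---|---|
| $E\xi\{0\}>1$, or $\xi\{0\}\ge1$ a.s. | always |
| $E\xi[0,t]<1$ for some $t>0$ | never |
| critical, as in Corollary 2.1 | (2.5) holds |
| $E(\xi[0,1]^q)<\infty$ for some $q>0$ | (2.4) holds |
| none | (2.2) holds for some $z_k\to0$ |

## 3 Bellman–Harris Case

Now let $\xi=Z\delta_W$, with $Z$ and $W$ independent and finite, and $1<EZ\le\infty$. For $m>1$ let
$$a(m):=\sup\{a\ge0:\ mEe^{-aW}\ge1\}\in(0,\infty].$$
This is the Malthusian parameter of a process with the same lifetimes and mean family size $m$. Choose any $u_0\in(0,1)$ with $h(u_0)>u_0$, and define
$$u_n:=h^{-1}(u_{n-1}),\qquad m_n:=u_{n-1}/u_n,\qquad n\ge1.$$
Then $u_n\downarrow0$ and $1<m_n\uparrow EZ$. The sequence $(m_n)$ depends only on the offspring law, and the function $a$ only on the lifetime law.

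**Theorem 3.1.** *The Bellman–Harris process is explosive if and only if*
$$\sum_{n\ge1}\frac{\log m_n}{a(m_n)}<\infty. \tag{3.1}$$

The $n$th term is the time in which a population growing at rate $a(m_n)$ is multiplied by $m_n$.

**Corollary 3.1.** *If $EZ^q<\infty$ for some $q>0$, the process is explosive if and only if*
$$\int_0\frac{dx}{x\,a\big(h(x)/x\big)}<\infty. \tag{3.2}$$

**Remark 2.** (i) Both results apply also to the branching random walk of [2], in which the $Z$ children receive independent displacements with law $G$. That process consists of $Z$ independent Bellman–Harris processes.

(ii) If $G(t)\asymp t^b$ near $0$, then $a(m)\asymp m^{1/b}$ as $m\to\infty$, and (3.2) becomes (1.1).

(iii) For any $G$ we have, by Lemma 5.1,
$$G^{-1}\Big(\frac1{2m}\Big)\le\frac{\log 2m}{a(m)},\qquad \frac{\log m}{a(m)}\le2\,G^{-1}\big(m^{-1/2}\big). \tag{3.3}$$
If $Z$ is plump, then $\log(1/u_n)$ grows at least geometrically and is comparable with $\log m_n$. In that case (3.3) turns (3.1) into
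$$\sum_n G^{-1}(u_n)<\infty, \tag{3.4}$$
which is a test of the type found in [2].

**Remark 3.** (i) Neither (1.1) nor (3.4) is the general criterion. Take $0<\gamma<1$ and $b>0$, and let
$$P(Z>k)=k^{-1}\exp\big((\log k)^\gamma\big)\ \text{ for large }k,\qquad G(t)=\exp(-t^{-b}).$$
Then $\log(h(x)/x)\sim(\log 1/x)^\gamma$, and (3.3) gives $a(m)\asymp(\log m)^{1+1/b}$. By Corollary 3.1, explosion occurs exactly when $b<\gamma/(1-\gamma)$.

On the other hand, (1.1) holds exactly when $b<\gamma$. Since $\log(1/u_n)\asymp n^{1/(1-\gamma)}$, (3.4) holds exactly when $b<1/(1-\gamma)$. The true threshold lies strictly between these two.

(ii) A constant factor can decide explosion. Let $P(Z>k)=c/(k\log k)$ for large $k$, and $G(t)=1/\log(1/t)$ for $0<t\le1/e$. Then
$$h(x)/x=c\log\log(1/x)+O(1),\qquad Ee^{-aW}=(\log a)^{-1}+O\big((\log a)^{-2}\big).$$
Hence $a(m)\asymp e^m$, and the integrand in (3.2) is of order $x^{-1}(\log 1/x)^{-c}$. The process is explosive exactly when $c>1$.

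Keeping each child with probability $r$ replaces $h(x)$ by $h(rx)$, and so $c$ by $rc$. The thinned process still has infinite mean, but it is explosive only for $r>1/c$.

**Concluding Remarks.** We have not tried to optimise the constants in (2.3). Nor do we treat several types, or the rate of growth of a conservative process. It would be natural to ask whether the partial sums of (3.1) describe the first birth time in generation $n$.

## 4 Proofs for Section 2

If $\xi\{0\}\ge1$ a.s., then $\tau=0$ and $H(g)\ge g(0)$. So $D\equiv0$ and $A\equiv\infty$, and Theorems 2.1 and 2.2 are trivial. In proving them we may therefore fix $t_*\in(0,1]$ with
$$p:=P(\xi[0,t_*]\ge1)<1,\qquad\text{and put}\qquad c_*:=(1-p)^2/16.$$

### 4.1 Proof of Theorem 2.1

We begin with two lemmas. The second part of the first one allows a small truncation error to be absorbed by halving the level.

**Lemma 4.1.** *(i) $H$ is nondecreasing, and $H(rg)\ge rH(g)$ for $0\le r\le1$. If finitely many Borel sets $B_l$ cover $\{g>0\}$, then $H(g)\le\sum_lH(g\mathbf 1_{B_l})$.*

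*(ii) Let $0<x\le1$ and $g\le x\mathbf 1_{[0,t_*]}$. If $H(g)\ge x-c_*x^2$, then $H(rg)\ge rx$ for every $r\in[0,1/2]$.*

*Proof of Lemma 4.1:* Let $N$ be the number of children retained under $g$. A second, independent thinning gives $H(rg)=E[1-(1-r)^N]$, which is at least $rP(N\ge1)$. The other statements in (i) are monotonicity and a union bound.

For (ii), it suffices by (i) to take $r=1/2$. We have
$$H(g/2)\ge\tfrac12H(g)+\tfrac14P(N\ge2). \tag{4.1}$$
Condition on $\xi$ and list the children born by age $t_*$. Let $F_i$ be the probability that one of the first $i$ is retained, with $F_0=0$, and let $F:=P(N\ge1\mid\xi)$.

Child $i$ is the first retained one with probability $F_i-F_{i-1}\le x$. Independently of this, some later child is retained with probability at least $F-F_i\ge F-x-F_{i-1}$. Therefore
$$P(N\ge2\mid\xi)\ge\sum_i(F_i-F_{i-1})(F-x-F_{i-1})^+\ge\int_0^F(F-x-v)^+dv=\tfrac12\big((F-x)^+\big)^2.$$
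Since $F=0$ when $\xi[0,t_*]=0$,
$$E(F-x)^+\ge H(g)-px\ge(1-p)x/2.$$
Jensen's inequality now gives $P(N\ge2)\ge2c_*x^2$, and (4.1) gives $H(g/2)\ge x/2$. ∎

For a measurable $\psi:\mathbb R\to[0,1]$ vanishing on $(-\infty,0)$, define
$$\Phi\psi(t):=H\big(s\mapsto\psi(t-s)\big).$$

**Lemma 4.2.** *We have $\Phi\varphi=\varphi$, and $\psi\le\Phi\psi$ implies $\psi\le\varphi$. If the process is explosive, then $\varphi(t)>0$ for every $t>0$.*

*Proof of Lemma 4.2:* Let $M_n$ be the first birth time in generation $n$. The individuals born in $[0,t]$ form a locally finite tree. This tree is infinite if and only if it meets every generation, and, by König's lemma, if and only if it contains an infinite line of descent. Hence $\tau=\sup_nM_n$.

Conditioning on the first generation gives $\varphi=\Phi\varphi$ and $P(M_n\le t)=\Phi^n\mathbf 1_{[0,\infty)}(t)$. If $\psi\le\Phi\psi$, then $\psi\le\Phi^n\mathbf 1_{[0,\infty)}$ for every $n$, and so $\psi\le\varphi$.

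Finally, on $\{\tau<\infty\}$ there is an infinite line of descent of finite duration. Given $t>0$, the descendants of some individual on this line explode within time $t$ of its birth. There are only countably many possible individuals, so $\varphi(t)>0$. ∎

For $x'<x$ put
$$g_{x',x,T}(s):=x\,(x'/x)^{s/T}\,\mathbf 1_{[0,T]}(s).$$
Then $D(x',x)=\inf\{T:H(g_{x',x,T})\ge x\}$. The function $g_{x',x,T}$ increases with $T$, so $H(g_{x',x,T})\ge x$ for every $T>D(x',x)$. It is at least $x'$ on $[0,T]$, so
$$H\big(x'\mathbf 1_{[0,T]}\big)\ge x\quad\Longrightarrow\quad D(x',x)\le T. \tag{4.2}$$
If $x'<x''<x$, then $g_{x',x'',T}\ge(x''/x)\,g_{x',x,T}$. By Lemma 4.1(i), $D(x',x)$ is therefore nondecreasing in $x$.

**Proposition 4.1.** *If $z_k\in(0,1)$, $z_k\to0$ and (2.2) holds, then*
$$Q(z_0)\le2\sum_{k\ge0}D(z_{k+1},z_k).$$
*In particular the process is explosive.*

*Proof of Proposition 4.1:* Since $D$ is nondecreasing in its second argument, passing to the successive strict minima of $(z_k)$ does not increase the sum. So assume that $z_k$ is strictly decreasing.

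Choose $T_k>D(z_{k+1},z_k)$ with $\sum T_k<\infty$, and put $b_k:=2\sum_{i\ge k}T_i$. Let $\psi=0$ on $(-\infty,0]$ and $\psi=z_0$ on $[b_0,\infty)$. For $0\le u\le2T_k$ let
$$\psi(b_{k+1}+u):=z_{k+1}\,(z_k/z_{k+1})^{(u-T_k)^+/T_k}.$$
Thus $\psi$ is nondecreasing. On $[b_{k+1},b_k]$ it is constant for a time $T_k$, and then grows exponentially from $z_{k+1}$ to $z_k$.

Take $t\in[b_k-T_k,b_k]$. For $0\le s\le T_k$ we have $t-s\ge b_{k+1}$, and so
$$\psi(t-s)\ge\psi(t)\,(z_{k+1}/z_k)^{s/T_k}=\frac{\psi(t)}{z_k}\,g_{z_{k+1},z_k,T_k}(s).$$
By Lemma 4.1(i), $\Phi\psi(t)\ge\psi(t)$.

Each interval of constancy of $\psi$ in $(0,\infty)$ begins at some $b_k$, where this inequality has just been checked. Since $\Phi\psi$ is nondecreasing, the inequality holds on these intervals too. Lemma 4.2 gives $\varphi(b_0)\ge z_0$. Now let $\sum T_k$ decrease to $\sum D(z_{k+1},z_k)$. ∎

For the converse, suppose that the process is explosive. Put
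$$t_j:=Q(x_j),\qquad \varepsilon_j:=e^{-1/x_j}.$$
By Lemma 4.2, $t_j$ is finite for large $j$ and decreases to $0$. By right-continuity, $\varphi(t_j)\ge x_j$, while $\varphi<x_j$ on $(-\infty,t_j)$.

**Proposition 4.2.** *For every large $j$ there is an $i\ge j+4$ such that*
$$D(x_i,x_{j+3})\le8\,(t_j-t_{i+1}+\varepsilon_j). \tag{4.3}$$

*Proof of Proposition 4.2:* Set
$$\delta:=t_j-t_{j+4}+\varepsilon_j,\qquad\alpha:=2^j/\delta.$$
Take $j$ so large that $2\delta\le t_*$ and $t_j\le1$.

The function $u\mapsto\varphi(t_{j+4}+u)e^{-\alpha u}$ is upper semicontinuous on $[0,\infty)$ and tends to $0$. It therefore attains its maximum $R$, at a point which we call $u$. Evaluating the function at $t_j-t_{j+4}\le\delta$ gives
$$R\ge x_je^{-2^j}=x_{j+1}.$$
Since $R\le e^{-\alpha u}$, it follows that $u\le2\delta$.

Put $t:=t_{j+4}+u$ and $x:=\varphi(t)\ge x_{j+1}$. By the choice of $u$, we have $\varphi(t-s)\le xe^{-\alpha s}$ for $0\le s\le u$. The fixed point equation and Lemma 4.1(i) give
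$$x\le H(g_1)+H(g_2), \tag{4.4}$$
where
$$g_1(s):=xe^{-\alpha s}\mathbf 1_{[0,u]}(s),\qquad g_2(s):=\varphi(t-s)\mathbf 1_{(u,\infty)}(s).$$

*Case 1: $H(g_2)\le c_*x^2$ (exponential growth).* By (4.4), Lemma 4.1(ii) applies to $g_1$. For large $j$ we have $x_{j+3}\le x/2$, so we may take $r=x_{j+3}/x$. This gives
$$H\big(x_{j+3}\,e^{-\alpha\,\cdot}\,\mathbf 1_{[0,u]}\big)\ge x_{j+3}.$$
Now $\log(x_{j+3}/x_{j+4})=2^{j+3}=8\delta\alpha$. So $g_{x_{j+4},x_{j+3},8\delta}$ equals $x_{j+3}e^{-\alpha s}$ on $[0,8\delta]$, an interval which contains $[0,u]$. Hence $D(x_{j+4},x_{j+3})\le8\delta$, and (4.3) holds with $i=j+4$.

*Case 2: $H(g_2)>c_*x^2$ (a single generation).* In this case $H(g_2)>c_*x_{j+2}$. For $l\ge0$ put
$$I_l:=\big(u+(2^l-1)\delta,\ u+(2^{l+1}-1)\delta\big],\qquad w_l:=t_{j+4}-(2^l-1)\delta.$$
The intervals $I_l$ partition $(u,\infty)$, and $t-s<w_l$ for $s\in I_l$. So $g_2$ vanishes on $I_l$ unless $w_l>0$. Since $\delta\ge\varepsilon_j$ and $t_{j+4}\le1$, this leaves at most $3/x_j$ values of $l$. By Lemma 4.1(i), one of them satisfies
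$$H(g_2\mathbf 1_{I_l})\ge\tfrac13\,c_*\,x_{j+2}\,x_j=\tfrac13\,c_*\,e^{-5\cdot2^j}\ge x_{j+3},$$
provided $j$ is large.

For this $l$, let $i$ be the largest index with $t_i\ge w_l$. It exists and is at least $j+4$, because $t_{j+4}\ge w_l>0$ and $t_i\to0$. On $I_l$ we have $g_2\le x_i$. So (4.2) gives
$$D(x_i,x_{j+3})\le u+(2^{l+1}-1)\delta\le3\delta+2(t_{j+4}-w_l).$$
Since $t_{i+1}<w_l$, the right-hand side is at most $3(t_j-t_{i+1}+\varepsilon_j)$. ∎

*Proof of Theorem 2.1:* Clearly (iii) implies (ii). Proposition 4.1 shows that (ii) implies (i), and gives the first inequality in (2.3).

Assume (i), and let $n$ be large. Starting from $n_0=n$, apply Proposition 4.2 repeatedly with $j=n_k-3$. This produces $n_0<n_1<\cdots$ with
$$D(x_{n_{k+1}},x_{n_k})\le8\,\big(t_{n_k-3}-t_{n_{k+1}+1}+\varepsilon_{n_k-3}\big).$$
Since $n_{k+1}+1\le n_{k+5}-3$, we have
$$\sum_k\big(t_{n_k-3}-t_{n_{k+1}+1}\big)\le\sum_k\big(t_{n_k-3}-t_{n_{k+5}-3}\big)\le5\,t_{n-3}.$$
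Also $\sum_{j\ge n-3}\varepsilon_j\le2\varepsilon_{n-3}$. This proves the second inequality in (2.3), and hence (iii). ∎

### 4.2 Proof of Theorem 2.2

The inequality defining $A(x)$ reads
$$H\big(xe^{-a\,\cdot}\,\mathbf 1_{[0,1]}\big)\ge x. \tag{4.5}$$
By Lemma 4.1(i), it is preserved when $a$ or $x$ is decreased. In particular, $A$ is nonincreasing.

(i) By Theorem 2.1 there are $z_k\downarrow0$, strictly decreasing, and $T_k>D(z_{k+1},z_k)$ with $\sum T_k<\infty$. Once $T_k\le1$, the inequality $H(g_{z_{k+1},z_k,T_k})\ge z_k$ shows that $A(z_k)\ge\log(z_k/z_{k+1})/T_k$. Hence
$$\int_{z_{k+1}}^{z_k}\frac{dx}{xA(x)}\le T_k,$$
and (2.4) follows on summing.

(ii) We may assume $q\le1$. Then, for $0\le x\le 1$,
$$H\big(x\mathbf 1_{[0,1]}\big)\le E\min\big(1,x\,\xi[0,1]\big)\le Cx^q. \tag{4.6}$$
Since $A$ is nonincreasing, (2.4) implies that $2^j/A(x_j)$ is summable over large $j$. Put
$$a_j:=\min\big(A(x_j)/2,\ 4^j\big),\qquad T_j:=\frac{3\cdot2^j}{q\,a_j}.$$
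Then $T_j$ is summable over large $j$, and (4.5) holds with $x=x_j$ and $a=a_j$.

For $s>T_j$ we have $x_je^{-a_js}\le x_j^{3/q}$. By (4.6) and Lemma 4.1(i), discarding the ages in $(T_j,1]$ reduces the left-hand side of (4.5) by at most $Cx_j^3$. For large $j$ we have $Cx_j^3\le c_*x_j^2$, $T_j\le t_*$ and $x_{j+1}\le x_j/2$. So Lemma 4.1(ii) gives
$$H\big(x_{j+1}e^{-a_j\,\cdot}\,\mathbf 1_{[0,T_j]}\big)\ge x_{j+1}.$$
The function $g_{x_{j+2},x_{j+1},T_j}$ decays at rate $2^{j+1}/T_j\le a_j$. Therefore $D(x_{j+2},x_{j+1})\le T_j$, and Theorem 2.1 shows that the process is explosive. ∎

*Proof of Corollary 2.1:* Assume $\eta\le1$, and put $M(a):=\int_{(0,1]}e^{-as}\mu(ds)$. The hypotheses give $c:=P(\xi\{0\}\ge2)>0$. We claim that
$$x\big(1+M(a)\big)-Cx^{1+\eta}\ \le\ H\big(xe^{-a\,\cdot}\,\mathbf 1_{[0,1]}\big)\ \le\ x\big(1+M(a)\big)-cx^2. \tag{4.7}$$
For the lower bound, apply $1-\prod(1-g(W_i))\ge1-e^{-z}\ge z-z^{1+\eta}$, where $z=\sum g(W_i)$. For the upper bound, use the union bound. It overestimates by at least $x^2$ whenever there are two children at age $0$.

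If $\mu(1)=0$, then $A\equiv0$ and $\mu^{-1}\ge1$, so (2.4) and (2.5) both fail. Otherwise, for small $\varepsilon>0$,
$$\varepsilon\,e^{-a\mu^{-1}(\varepsilon)}\le M(a)\le\varepsilon+\mu(1)\,e^{-a\mu^{-1}(\varepsilon)}.$$
Take $\varepsilon=x^{\eta/3}$ on the left and $\varepsilon=x^2$ on the right. Together with (4.7), this gives, for small $x$,
$$\frac{\eta\log(1/x)}{3\,\mu^{-1}(x^{\eta/3})}\le A(x)\le\frac{2\log(1/x)}{\mu^{-1}(x^2)}.$$
The measure $dx/(x\log(1/x))$ is invariant under $x\mapsto x^r$ for $r>0$. So (2.4) and (2.5) are equivalent, and Theorem 2.2 applies. ∎

## 5 Proofs for Section 3

### 5.1 Proof of Theorem 3.1

In this setting $H(g)=E\,h(g(W))$. Write
$$\ell(x):=h(x)/x=\sum_{k\ge0}P(Z>k)(1-x)^k,\qquad \pi:=P(Z\ge2)>0.$$
Then $m_n=\ell(u_n)$ and $\ell(x)\le1/x$. The term $k=1$ of the series shows that
$$\ell(x')-\ell(x)\ge\pi\,(x-x'),\qquad 0<x'\le x\le1. \tag{5.1}$$

**Lemma 5.1.** *If $m>1$ and $a$ is finite with $0<a\le a(m)$, then $G(a^{-1}\log2m)\ge1/(2m)$. Moreover, (3.3) holds.*

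*Proof of Lemma 5.1:* For each $s\ge0$ we have $1/m\le Ee^{-aW}\le G(s)+e^{-as}$. Taking $s=a^{-1}\log 2m$ gives the first claim, and hence the first inequality in (3.3).

If $s>0$ and $G(s)\ge m^{-1/2}$, then $Ee^{-aW}\ge e^{-as}G(s)\ge1/m$ at $a=(\log m)/(2s)$. This gives the second inequality in (3.3). ∎

Next we group the generations. Put $v_n:=\log(1/u_n)$, so that $\log m_n=v_n-v_{n-1}\le v_n$. Let
$$N_0:=1,\qquad N_{k+1}:=\min\{n:\ v_n\ge2v_{N_k}\}.$$

**Lemma 5.2.** *Condition (3.1) is equivalent to*
$$\sum_k\frac{v_{N_k}}{a(m_{N_k})}<\infty. \tag{5.2}$$

*Proof of Lemma 5.2:* The sequence $a(m_n)$ is nondecreasing. So the terms of (3.1) with $N_{k-1}<n\le N_k$ add up to at least $v_{N_k}/(2a(m_{N_k}))$. Those with $N_k\le n<N_{k+1}$ add up to at most $v_{N_{k+1}-1}/a(m_{N_k})$, and $v_{N_{k+1}-1}<2v_{N_k}$. ∎

**Proposition 5.1.** *If (5.2) holds, the process is explosive.*

*Proof of Proposition 5.1:* Fix a large $k$, and write
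$$n:=N_k,\qquad n':=N_{k+1},\qquad m:=m_n,\qquad a:=\min\big(a(m),\,2^kv_n\big).$$
We connect the level $u_{n'+1}$ to the level $u_{n+1}$ in three steps.

Let $T_1:=a^{-1}\log2m\le2v_n/a$. By Lemma 5.1, $H(x'\mathbf 1_{[0,T_1]})\ge h(x')/(2m)$ for every $x'$. Now use (4.2) and the inequality $h(rx)\ge rh(x)$. With $w:=u_{n'-1}/(2m)^2$, we get
$$D\Big(u_{n'+1},\frac{u_{n'}}{2m}\Big)\le T_1,\qquad D\Big(\frac{u_{n'}}{2m},\,w\Big)\le T_1. \tag{5.3}$$
Since $u_{n'-1}\ge u_n^2$ and $m\le1/u_n$, we have $w\ge u_n^4/4\ge u_n^5$.

For the third step we claim that
$$D(w,u_{n+1})\le T_2:=5v_n/a. \tag{5.4}$$
We may assume $w<u_{n+1}$. The function $g:=g_{w,u_{n+1},T_2}$ decays at rate at most $a$. Also $h(x)\ge m_{n+1}x$ for $x\le u_{n+1}$. Therefore
$$H(g)\ge m_{n+1}u_{n+1}\,E\big(e^{-aW};\,W\le T_2\big)\ge m_{n+1}u_{n+1}\Big(\frac1{m_n}-u_n^5\Big).$$
This is at least $u_{n+1}$ provided that $1/m_n-1/m_{n+1}\ge u_n^5$. By (5.1), $m_{n+1}-m_n\ge c_1u_n$, where $c_1:=\pi(1-1/m_1)\in(0,1)$. Hence
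$$\frac1{m_n}-\frac1{m_{n+1}}\ge\frac{c_1u_n}{2m_n^2}\ge\frac{c_1}{2}\,u_n^3,$$
which exceeds $u_n^5$ for large $n$. This proves (5.4).

The three steps in (5.3) and (5.4) have total length at most
$$\frac{9v_n}{a}\le9\Big(\frac{v_{N_k}}{a(m_{N_k})}+2^{-k}\Big).$$
Joining them over all large $k$ gives a sequence which tends to $0$ and satisfies (2.2). Theorem 2.1 completes the proof. ∎

**Proposition 5.2.** *If the process is explosive, then for all large $n$,*
$$Q\big(u_n^{1/8}\big)-Q(u_{n+1})\ge\frac{v_n}{8\,a(m_n)}. \tag{5.5}$$

*Proof of Proposition 5.2:* For large $n$ both quantiles are finite. We may assume that $a:=a(m_n)$ is finite, in which case $Ee^{-aW}=1/m_n$. Put
$$t:=Q(u_{n+1}),\qquad R:=\sup_{u\ge0}\varphi(t+u)e^{-au}\in(0,1].$$

Fix $u\ge0$. If $0\le s\le u$, then $\varphi(t+u-s)\le Re^{a(u-s)}$, and this bound is at least $R$. As $h$ increases and $\ell$ decreases,
$$h\big(\varphi(t+u-s)\big)\le\ell(R)\,Re^{a(u-s)}.$$
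If $s>u$, then $h(\varphi(t+u-s))\le h(u_{n+1})=u_n$. The fixed point equation gives
$$\varphi(t+u)\le\frac{\ell(R)}{m_n}\,Re^{au}+u_n.$$
Multiplying by $e^{-au}$ and taking the supremum over $u$, we obtain
$$R\,\frac{m_n-\ell(R)}{m_n}\le u_n. \tag{5.6}$$

Suppose that $R>u_n^{1/4}$. For large $n$ we then have $u_n/R\le1/2$, so (5.6) gives $m_n\le2\ell(R)\le2/R$. By (5.1), $m_n-\ell(R)\ge\pi(R-u_n)\ge\pi R/2$. Substituting both bounds in (5.6) gives
$$u_n\ge\frac{\pi R^3}{4}>\frac{\pi}{4}\,u_n^{3/4},$$
which is false for large $n$.

Hence $\varphi(t+u)\le u_n^{1/4}e^{au}$ for all $u\ge0$. At $u=Q(u_n^{1/8})-t$ the left-hand side is at least $u_n^{1/8}$, and (5.5) follows. ∎

*Proof of Theorem 3.1:* Sufficiency follows from Lemma 5.2 and Proposition 5.1.

For necessity, take $n=N_k$ in (5.5). We have $u_{N_k}^{1/8}\le u_{N_{k-3}}$ and $u_{N_k+1}\ge u_{N_{k+1}}$. So, for large $k$,
$$\frac{v_{N_k}}{8\,a(m_{N_k})}\le Q(u_{N_{k-3}})-Q(u_{N_{k+1}}).$$
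The right-hand side is summable by telescoping. This proves (5.2), and hence (3.1). ∎

### 5.2 Proof of Corollary 3.1

For $x\in[u_n,u_{n-1}]$ we have $a(\ell(x))\le a(m_n)$. So the integral in (3.2) over this interval is at least $\log m_n/a(m_n)$, and (3.2) implies (3.1).

Conversely, assume $q\le1$, so that $h(x)\le Cx^q$. Then $v_n\le C'v_{n-1}$ for all $n\ge1$, and so $v_{N_{k+1}}\le2C'v_{N_k}$. On $[u_{N_{k+1}},u_{N_k}]$ we have $a(\ell(x))\ge a(m_{N_k})$. The integral over this interval is therefore at most $2C'v_{N_k}/a(m_{N_k})$. By Lemma 5.2, (3.1) implies (3.2). ∎
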